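\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.7cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\eps}{\varepsilon}

\title{The product expansion of generic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalachev and Panteleev showed that any number of generic linear codes of fixed rates are product-expanding, uniformly in their lengths. We determine the expansion factor up to a constant depending only on the number of codes. For $D$ long generic codes of rates $1-\eps_1,\dots,1-\eps_D$ it has order $\eps_1\cdots\eps_D$, and no codes of these rates achieve a larger order.
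\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. For $i=1,\dots,D$, let $C_i\subset k^{X_i}$ be a linear code of length $n_i=|X_i|$ and codimension $r_i$, where $0<r_i<n_i$, and put $\eps_i=r_i/n_i$. A function on the grid $X=X_1\times\dots\times X_D$ is a \emph{word of direction $i$} if its restriction to every line parallel to the $i$th axis lies in $C_i$. The sums $w=w_1+\dots+w_D$, with $w_i$ a word of direction $i$, form a code $K\subset k^X$. It is the dual of $C_1^\perp\otimes\dots\otimes C_D^\perp$. The \emph{cost} of such a decomposition of $w$ is $\sum_i n_i\ell_i$, where $\ell_i$ is the number of lines of direction $i$ on which $w_i$ is nonzero. The \emph{product expansion factor} $\rho=\rho(C_1,\dots,C_D)$ is the largest number such that every $w\in K$ has a decomposition of cost at most $|w|/\rho$. Here $|w|$ is the size of the support of $w$.

For $D=2$ this is a form of the robust testability of tensor products studied by Ben-Sasson and Sudan \cite{BS}. Conditions of this kind are the local input to the constructions of good locally testable codes and good quantum LDPC codes \cite{DELLM,PK}. Kalachev and Panteleev \cite{KP22}, whose definition we have followed, and independently Dinur, Hsieh, Lin and Vidick \cite{DHLV}, proved that for two random codes of fixed rates $\rho$ is bounded below independently of the length. Larger values of $D$ are needed for the quantum locally testable codes of Dinur, Lin and Vidick \cite{DLV}. The required lower bound for arbitrary $D$ was proved by Kalachev and Panteleev \cite{KP25} for \emph{generic} codes, and hence for random codes over a sufficiently large field.

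The rates that occur in these constructions are typically close to $0$ or $1$, so one wants to know how $\rho$ depends on them. The proof in \cite{KP25} passes through good locally testable codes. The resulting bound depends on the parameters of those codes, and it leaves the order of magnitude of $\rho$ undetermined.

We determine this order for every $D$. There is a constant $c_D>0$, depending only on $D$, such that generic codes in any characteristic satisfy
\[
c_D\,\eps_1\cdots\eps_D\;\leq\;\rho(C_1,\dots,C_D)\;\leq\;\eps_1\cdots\eps_D+\frac1{\min_i n_i}.
\]
The upper bound is elementary and holds for all codes. The lower bound follows from a description of the words of $K$ in which the lengths play no role. Define a \emph{flat} to be a subset of $X$ obtained by fixing some of the coordinates, and its \emph{redundancy} to be the product of the $r_i$ over the coordinates that remain free. We show that every $w\in K$ is a sum of words of $K$ supported on flats whose redundancies add up to $O_D(|w|)$.

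Two ideas are taken from \cite{KP25}. The first is to enlarge the support of $w$ to a set inside which $w$ can be decomposed. The second is to observe that for each such set it suffices, by semicontinuity, to find one tuple of codes that works. We do not use locally testable codes to find it. Instead we degenerate one of the codes to a direct sum, which breaks the problem into smaller ones, and then make the codes generic again separately in each smaller problem. The degeneration is like the one used by Abo, Ottaviani and Peterson \cite{AOP} for secant varieties of Segre varieties. We choose it by repeated random halving, a device used for instance by Alon \cite{Alo}.

\section{The main result}

Write $[D]=\{1,\dots,D\}$. For $T\subset[D]$, let $n_T$, $r_T$ and $\eps_T$ be the products of the $n_i$, $r_i$ and $\eps_i$ over $i\in T$. Choose surjections $h_i\colon k^{X_i}\to V_i=k^{r_i}$ with kernels $C_i$. By right exactness of the tensor product, $K$ is the kernel of $h_1\otimes\dots\otimes h_D$, so it has codimension $r_{[D]}$. This dimension count already gives the upper bound.

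\begin{thm}\label{upper}
Any codes $C_1,\dots,C_D$ satisfy $\rho\leq\eps_{[D]}+1/\min_i n_i$.
\end{thm}

\begin{proof}
Identify $X_i$ with the subgroup of order $n_i$ in $\R/\Z$, and let $\eps_{[D]}<p<1$. By averaging, there is a half-open arc $J\subset\R/\Z$ of length $p$ for which
\[
M=\{x\in X: x_1+\dots+x_D\in J\}
\]
has at least $pn_{[D]}>r_{[D]}$ elements. Hence $M$ supports a nonzero word $w\in K$. A line of direction $i$ meets $M$ in at most $pn_i+1$ points. The lines used in any decomposition of $w$ cover its support, so
\[
|w|\leq\sum_i(pn_i+1)\ell_i\leq\Bigl(p+\frac1{\min_i n_i}\Bigr)\sum_i n_i\ell_i .
\]
Now let $p$ tend to $\eps_{[D]}$.
\end{proof}

For the lower bound we study the linear relations between the subspaces of $V_1\otimes\dots\otimes V_D$ spanned by flats. Until the end of the proof of Theorem \ref{exact}, the $X_i$ are arbitrary disjoint finite sets and the $r_i$ are arbitrary positive integers. The maps $h_i$ are given by arbitrary vectors $h(x)\in V_i$, $x\in X_i$, and need not be surjective.

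A \emph{partial point} is a subset $\sigma\subset\bigsqcup_iX_i$ meeting each $X_i$ at most once. Let $T(\sigma)$ be the set of $i$ for which $\sigma$ does not meet $X_i$. The points of $X$ containing $\sigma$ form a flat $F_\sigma$, with free coordinates $T(\sigma)$. Put $V_\sigma=\bigotimes_{i\in T(\sigma)}V_i$. For $\sigma\subset\tau$ there is a map $V_\tau\to V_\sigma$, which inserts the factors $h(x)$ for $x\in\tau\setminus\sigma$. Two partial points are \emph{compatible} if their union is a partial point. A set $\G$ of partial points, ordered in any way, gives a complex
\begin{equation}\label{complex}
\bigoplus_{\substack{\sigma<\tau\text{ in }\G\\ \text{compatible}}}V_{\sigma\cup\tau}\longrightarrow\bigoplus_{\sigma\in\G}V_\sigma\longrightarrow V_\varnothing ,
\end{equation}
where the first arrow is the map to $V_\sigma$ minus the map to $V_\tau$. It is a graded piece of the beginning of Taylor's resolution of a monomial ideal \cite{Tay}, with the variables replaced by the linear forms $h(x)$.

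We call $\G$ \emph{regular} for $(r_1,\dots,r_D)$ if \eqref{complex} is exact for some choice of the vectors $h(x)$ over an algebraic closure of $k$. Exactness says that the ranks of the two arrows add up to the dimension of the middle term, which is the largest possible value of their sum. So if $\G$ is regular, then \eqref{complex} is exact for a dense open set of choices.

\begin{lem}\label{degenerate}
\textup{(a)} If for each $i$ at most $r_i$ elements of $X_i$ occur in members of $\G$, then $\G$ is regular.

\textup{(b)} Fix $i$, a partition $X_i=Y_1\sqcup\dots\sqcup Y_m$ with empty parts allowed, and positive integers $s_l$ with $s_1+\dots+s_m=r_i$. Let $\G_l$ consist of the members of $\G$ that are disjoint from $X_i\setminus Y_l$. If each $\G_l$ is regular when $r_i$ is replaced by $s_l$, then $\G$ is regular.
\end{lem}

\begin{proof}
(a) Send the elements that occur to distinct basis vectors. Then every summand in \eqref{complex} is identified with a subspace of $V_\varnothing$ spanned by basis tensors, and the complex is a direct sum over the basis tensors $e$. The $\sigma\in\G$ with $e\in V_\sigma$ are pairwise compatible, and $e\in V_{\sigma\cup\tau}$ if and only if $e$ lies in both $V_\sigma$ and $V_\tau$. Thus the summand belonging to $e$ is the augmented chain complex of a complete graph, possibly with no vertices. This is exact in the middle.

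(b) Write $V_i=W_1\oplus\dots\oplus W_m$ with $\dim W_l=s_l$, and consider only choices with $h(x)\in W_l$ for $x\in Y_l$. A summand of \eqref{complex} whose index does not meet $X_i$ has $V_i$ as a tensor factor, so it splits into $m$ pieces. A summand whose index meets $Y_l$ is assigned to the $l$th piece. The arrows respect this splitting, and the $l$th piece is the complex of $\G_l$ with $W_l$ in place of $V_i$. The choices under consideration form an affine space, and each piece is exact on a nonempty open subset of it. These subsets have a common point.
\end{proof}

For a partial point $\sigma$ and $S\subset T(\sigma)$, let $d(\sigma,S)$ be the number of $\tau\in\G$ with $\tau\supset\sigma$ and $T(\tau)=T(\sigma)\setminus S$. Let $\Delta_S(\G)$ be the maximum of $d(\sigma,S)$ over all $\sigma$ with $S\subset T(\sigma)$. Note that
\[
\Delta_\varnothing(\G)\leq1,\qquad |\G|\leq\sum_{S\subset[D]}\Delta_S(\G),
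\]
and that $\Delta_S$ does not increase on passing to a subset of $\G$. We say that $\G$ is \emph{$\lambda$-sparse} if $\Delta_S(\G)\leq\lambda r_S$ for every nonempty $S$.

\begin{lem}\label{random}
Fix $i$ and positive integers $s_l$ with $s_1+\dots+s_m=r_i$. Let $0<\eta\leq1$ and $L>0$, with $e^L>2^Dm|\G|$. There is a partition $X_i=Y_1\sqcup\dots\sqcup Y_m$ such that, for all $l$ and all $S$ containing $i$,
\[
\Delta_S(\G_l)\leq(1+\eta)\frac{s_l}{r_i}\Delta_S(\G)+\frac L\eta\,\Delta_{S\setminus\{i\}}(\G).
\]
\end{lem}

\begin{proof}
Put each $x\in X_i$ in $Y_l$ with probability $s_l/r_i$, independently. Fix $l$, $\sigma$ and $S\ni i$ with $d(\sigma,S)\neq0$. The corresponding count for $\G_l$ is
\[
Z=\sum_{x\in Y_l}d(\sigma\cup\{x\},S\setminus\{i\}).
\]
This is a sum of independent random variables with values in $[0,B]$, where $B=\Delta_{S\setminus\{i\}}(\G)>0$. Its mean $\mu$ is at most $(s_l/r_i)\Delta_S(\G)$. For $0\leq u\leq1$ we have $e^{\eta u}\leq1+(e^\eta-1)u\leq1+\eta(1+\eta)u$. Therefore the expectation of $e^{\eta Z/B}$ is at most $e^{\eta(1+\eta)\mu/B}$. By Markov's inequality, $Z$ exceeds $(1+\eta)\mu+LB/\eta$ with probability at most $e^{-L}$.

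A pair $(\sigma,S)$ with $d(\sigma,S)\neq0$ is determined by a member of $\G$ and a subset of that member. So there are at most $2^Dm|\G|$ triples $(l,\sigma,S)$ to consider, and with positive probability all the bounds hold.
\end{proof}

\begin{thm}\label{exact}
There is a number $0<\delta<1$, depending only on $D$, such that every $\delta$-sparse set of partial points is regular.
\end{thm}

\begin{proof}
Let $a$ be an integer that is sufficiently large in terms of $D$, and put $\delta=a^{-D}$. If $\G$ is $\delta$-sparse and $r_i<a$, then $\Delta_{\{i\}}(\G)<1$, so no member of $\G$ meets $X_i$. In that case $V_i$ is a tensor factor of the whole complex \eqref{complex}, and we may replace $r_i$ by $a$. We assume from now on that $r_i\geq a$ for all $i$. Put
\[
\lambda=\lambda(r_1,\dots,r_D)=\delta\Bigl(1+\sum_ir_i^{-1/8}\Bigr),
\]
so that $\delta\leq\lambda\leq2\delta$. We prove by induction on $\sum_ir_i$ that every $\lambda$-sparse $\G$ is regular. With $r=\max_ir_i$, sparseness gives
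\begin{equation}\label{size}
|\G|\leq1+2^{D+1}\delta r^D\leq r^D .
\end{equation}

Suppose first that $r\leq a^{4D}$. For $i=1,\dots,D$ in turn, write $r_i$ as a sum of integers in the interval $[a,2a)$, and apply Lemma \ref{random} to each of the sets obtained so far. We take $\eta=1$ and $L=9D^2\log a$, which is allowed by \eqref{size}. Different sets may be split using different partitions of $X_i$.

We claim that after $j$ steps every resulting set $\G'$, with its dimensions $r'_1,\dots,r'_D$, satisfies
\[
\Delta_S(\G')\leq(2+L)^j(2\delta r'_S+1)\qquad\text{for all }S\subset[D].
\]
This holds for $j=0$. In a step that splits $X_i$, only the sets $S\ni i$ need checking. For these, the two terms in Lemma \ref{random} are at most $2$ and $L$ times $(2+L)^{j-1}(2\delta r'_S+1)$, respectively. This proves the claim. After $D$ steps we have $\delta r'_S\leq2^D$, so
\[
|\G'|\leq2^D(2^{D+1}+1)(2+9D^2\log a)^D\leq a .
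\]
Since every $r'_i\geq a$, Lemma \ref{degenerate}(a) shows that $\G'$ is regular. Applying Lemma \ref{degenerate}(b) to the steps in reverse order, we find that $\G$ is regular.

Suppose next that $r=r_i>a^{4D}$. Apply Lemma \ref{random} with
\[
s_1=\lfloor r/2\rfloor,\qquad s_2=\lceil r/2\rceil,\qquad\eta=r^{-1/4},\qquad L=3D\log r .
\]
This is again allowed by \eqref{size}. Fix $l\in\{1,2\}$, and let $r'_S$ and $\lambda'$ be the values of $r_S$ and $\lambda$ when $r_i$ is replaced by $s_l$. Note that $a\leq r/3\leq s_l\leq2r/3$. Since $r^{-1/4}\leq\lambda\leq1$, every $S\ni i$ satisfies
\[
\Delta_{S\setminus\{i\}}(\G)\leq r_{S\setminus\{i\}}\leq\frac{3r'_S}{r}\leq3\lambda r^{-3/4}r'_S .
\]
This includes the case $S=\{i\}$. It follows that
\[
\Delta_S(\G_l)\leq\lambda r'_S\bigl(1+r^{-1/4}+3Lr^{-1/2}\bigr)\leq\bigl(\lambda+4\delta r^{-1/4}\bigr)r'_S ,
\]
where we used $3L\leq r^{1/4}$. On the other hand,
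\[
\lambda'-\lambda\geq\delta\bigl((3/2)^{1/8}-1\bigr)r^{-1/8}\geq4\delta r^{-1/4},
\]
as $r$ is large. Hence $\Delta_S(\G_l)\leq\lambda'r'_S$ when $i\in S$. The same bound for nonempty $S$ not containing $i$ follows from $\G_l\subset\G$. So $\G_1$ and $\G_2$ are regular by induction, and $\G$ is regular by Lemma \ref{degenerate}(b).
\end{proof}

We now return to codes, with $\delta$ as in Theorem \ref{exact}. Call $C_1,\dots,C_D$ \emph{generic} if, for surjections $h_i$ with kernels $C_i$, the complex \eqref{complex} is exact for every $\delta$-sparse $\G$. This does not depend on the choice of the surjections.

Theorem \ref{exact} justifies the name. Indeed, put $N=2^Dn_{[D]}$. There are at most $2^N$ sets $\G$, and the middle term of \eqref{complex} has dimension at most $\prod_i(n_i+r_i)\leq N$. For each regular $\G$, choose a minor of each arrow, not identically zero, with sizes adding up to the dimension of the middle term. Multiply all these minors together with one maximal minor of each $h_i$. The result is a nonzero polynomial in the entries of the $h_i$, defined over the prime field and of degree at most $(D+1)N2^N$. Wherever it does not vanish, the $h_i$ are surjective and their kernels are generic. In particular, generic codes exist over every infinite field. By the Schwartz--Zippel lemma, uniformly random matrices over $\F_q$ define generic codes with probability at least $1-(D+1)N2^N/q$.

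\begin{thm}\label{main}
Let $C_1,\dots,C_D$ be generic, and let $w\in K$. There are a set $\G$ of partial points and a decomposition $w=\sum_{\sigma\in\G}w_\sigma$ such that
\[
\sum_{\sigma\in\G}r_{T(\sigma)}\leq\delta^{-D}|w|,
\]
and each $w_\sigma$ is a sum of words of directions $i\in T(\sigma)$ supported on $F_\sigma$.
\end{thm}

\begin{proof}
Give a partial point $\sigma$ the weight $\delta^{|T(\sigma)|}r_{T(\sigma)}$. Among all sets of partial points whose flats cover the support of $w$, let $\G$ have least total weight. The points of the support form such a set, of total weight $|w|$. This gives the asserted inequality.

The set $\G$ is $\delta$-sparse. To see this, let $\varnothing\neq S\subset T(\sigma)$. The members of $\G$ counted by $d(\sigma,S)$ all have the same weight, and the weight of $\sigma$ is $\delta^{|S|}r_S$ times this. Their flats are contained in $F_\sigma$, so replacing them by $\sigma$ gives another cover. By minimality, $d(\sigma,S)\leq\delta^{|S|}r_S\leq\delta r_S$. Hence \eqref{complex} is exact for $\G$.

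For any partial point $\sigma$, consider the surjection
\[
h_\sigma=\bigotimes_{i\in T(\sigma)}h_i\colon k^{F_\sigma}\to V_\sigma .
\]
For $\sigma\subset\tau$, these surjections carry extension by zero $k^{F_\tau}\to k^{F_\sigma}$ to the map $V_\tau\to V_\sigma$. Write $w=\sum_{\sigma\in\G}v_\sigma$ with $v_\sigma$ supported on $F_\sigma$. Since $h_\varnothing(w)=0$, the tuple $(h_\sigma(v_\sigma))_\sigma$ lies in the kernel of the second arrow of \eqref{complex}. It is therefore the image of a tuple of elements $z_{\sigma\tau}\in V_{\sigma\cup\tau}$. Lift $z_{\sigma\tau}$ to a function $u_{\sigma\tau}$ on $F_{\sigma\cup\tau}=F_\sigma\cap F_\tau$, and put
\[
w_\sigma=v_\sigma-\sum_{\tau>\sigma}u_{\sigma\tau}+\sum_{\tau<\sigma}u_{\tau\sigma},
\]
where the sums run over $\tau\in\G$ compatible with $\sigma$. Then $\sum_\sigma w_\sigma=w$, each $w_\sigma$ is supported on $F_\sigma$, and $h_\sigma(w_\sigma)=0$. By right exactness, the kernel of $h_\sigma$ consists of the sums of words of directions $i\in T(\sigma)$ supported on $F_\sigma$.
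\end{proof}

\begin{cor}\label{expansion}
Generic codes $C_1,\dots,C_D$ satisfy
\[
\frac{\delta^D}{D}\,\eps_1\cdots\eps_D\leq\rho(C_1,\dots,C_D)\leq\eps_1\cdots\eps_D+\frac1{\min_in_i}.
\]
In particular, $\rho$ has order $\eps_1\cdots\eps_D$ as soon as all lengths are at least $(\eps_1\cdots\eps_D)^{-1}$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{upper}. For $i\in T(\sigma)$, the lines of direction $i$ in $F_\sigma$ have total length $n_{T(\sigma)}$. So Theorem \ref{main} gives a decomposition of $w$ of cost at most
\[
D\sum_{\sigma\in\G}n_{T(\sigma)}=D\sum_{\sigma\in\G}\frac{r_{T(\sigma)}}{\eps_{T(\sigma)}}\leq\frac{D\,|w|}{\delta^D\eps_{[D]}}.\qedhere
\]
\end{proof}

\begin{rem}
The applications to quantum codes require expansion of the dual codes as well. The dual of a uniformly random code of given dimension is again uniformly random. So for random codes over $\F_q$, with probability tending to $1$ as $q\to\infty$, both the bound of Corollary \ref{expansion} and the bound
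\[
\rho(C_1^\perp,\dots,C_D^\perp)\geq\frac{\delta^D}D\,(1-\eps_1)\cdots(1-\eps_D)
\]
hold.
\end{rem}

\begin{rem}
Theorem \ref{main} also determines how much better small words expand. Suppose that all $n_i=n$ and all $r_i=r=\eps n$, and let $1\leq m<D$. If $|w|<\delta^Dr^{m+1}$, then every flat in Theorem \ref{main} has at most $m$ free coordinates. Hence $w$ has a decomposition of cost at most $D\delta^{-D}\eps^{-m}|w|$. The exponent $m$ is optimal. Indeed, carry out the proof of Theorem \ref{upper} inside a flat with $m$ free coordinates, using only $r^m+1$ points of $M$. Lines of the other directions meet this flat at most once. One obtains, for any codes, a nonzero $w\in K$ with $|w|\leq r^m+1$, all of whose decompositions cost at least $|w|/(\eps^m+1/n)$.
\end{rem}

\begin{rem}
We have made no attempt to optimize $\delta$. One may ask whether the constant in Theorem \ref{upper} is the true one, that is, whether $\rho/(\eps_1\cdots\eps_D)\to1$ for sufficiently long generic codes as all $\eps_i\to0$. Our argument does not decide this. Like the argument of \cite{KP25}, it also needs a field whose size grows with the lengths, since all sparse sets have to be handled by the same codes.
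\end{rem}

\end{document}
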